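\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{When Is Mediated Communication Possible\\ without Symmetry or Complementarity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a mediator can induce informative communication in linear-quadratic games with independent private values. \citet{DM} answer this question for symmetric games with strategic complements. We allow strategic substitutes, arbitrary interaction networks, and heterogeneous players. Unless the interaction matrix can be rescaled to be symmetric or skew-symmetric, informative communication is possible for all preferences and all priors. If it can be so rescaled, a spectral separation condition is necessary, and is also sufficient when types are unbounded. For symmetric games with bounded types, we determine exactly when this condition is sufficient. In a homogeneous-good Cournot market with at least three firms and symmetrically distributed costs, informative communication is possible if and only if the highest-cost firm would otherwise produce less than half the mean output. Finally, no criterion based on means and supports can cover all bounded priors, even in Cournot duopoly.
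\end{abstract}

\section{Introduction}

A firm that gives its cost data to a trade association or a pricing service knows that the data will move its rivals. It may value what it learns in return, but it is also tempted to shade its report. Whether any information survives this temptation is a question about communication equilibria \citep{Myerson,Forges}.

\citet{DM}, henceforth DM, settle the question for symmetric linear-quadratic games with strategic complements. If types that prefer higher own actions gain less from higher opponent actions (\emph{misaligned differences}), communication is never informative. Otherwise it can be informative exactly when one extreme type is far enough from the mean. Their model excludes quantity competition, where actions are substitutes, as well as any difference between players. This paper removes both restrictions. Each player responds to a weighted sum of the others' actions, with weights $g_{ij}$ of any sign, and has her own payoff parameters and prior.

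Our first result identifies all games in which communication is uninformative for every prior (Theorem~\ref{thm:one}). Call the matrix $G=(g_{ij})$ \emph{reciprocal} if rescaling its rows by positive numbers makes it symmetric or skew-symmetric. Impossibility for every prior holds if and only if $G$ is reciprocal and every player is misaligned. When $G$ is not reciprocal, informative communication is \emph{always} possible: the mediator passes a report to several opponents whose reactions cancel from the reporter's point of view. With three or more players, almost every matrix fails to be reciprocal. DM's impossibility theorem therefore extends to all weighted potential games in our class, but not to generic small perturbations of them.

Our second result treats reciprocal games (Theorem~\ref{thm:two}). Each player's preferences and relevant extreme type are summarized by an index $t_i$. In a potential game on a non-bipartite network, informative communication requires
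\[
\lambda_{\max}\bigl(G+\operatorname{diag}(t_1,\dots,t_n)\bigr)>1 .
\]
Bipartite networks have a two-inequality version of this condition. The condition is sufficient when types are unbounded, so for unbounded types the two theorems characterize informative communication in every game of our class. For bounded types, the condition is sufficient after $G$ is discounted by an explicit factor.

Our third result returns to DM's symmetric game with bounded types and covers the whole stable range of interaction (Theorem~\ref{thm:three}). Let $L$ and $H$ be the distances from the mean to the relevant extreme type and to the opposite one. Under strategic substitutes, the spectral threshold is exact if and only if $(n-2)H\ge L$. For any given prior this holds for all but finitely many $n$, and for a symmetric prior it holds whenever $n\ge3$.

One would like a condition on means and extreme types that is exact in all the remaining cases. We show that none exists (Proposition~\ref{prop:limit}). We also show that, with three or more symmetric players, any quadratic externality in the opponents' total action makes separation unnecessary (Proposition~\ref{prop:kappa}).

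\paragraph{Related literature.}
The closest paper is DM. We use their decomposition of incentives and their observation that truth-telling and obedience can force opposite signs on one covariance. Lemmas~\ref{lem:bound} and~\ref{lem:talk} adapt arguments from their Propositions 7 and 5. Binary signals with linearly tilted probabilities, which we use in Lemma~\ref{lem:build}, appear in their welfare analysis. \citet{GP} study Cournot duopoly with private costs and give a sufficient condition for a threshold mechanism to be informative. Both papers build equilibria around an event in which all reports fall on one side of a cutoff. Under substitutes, our mechanism instead privately pushes players with the same report in opposite directions.

Moment identities implied by obedience are standard in linear-quadratic information design \citep{BM}. Eigenvalues govern equilibrium in network games \citep{BCZ,BKD}, and the symmetrizable case of our model is a weighted potential game in the sense of \citet{MS}. The offsetting mechanism of Theorem~\ref{thm:one} is related in spirit to discipline by multiple audiences \citep{FG} and to the trade-offs that keep a sender indifferent in \citet{CH}.

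\paragraph{Outline of the paper.}
Section~\ref{sec:model} presents the model and Section~\ref{sec:ic} the incentive constraints. Section~\ref{sec:main} states the three theorems and applies them to oligopoly. Section~\ref{sec:limits} shows the limits of separation conditions, Section~\ref{sec:ext} treats quadratic externalities, and Section~\ref{sec:conc} concludes. Proofs are in the appendices.

\section{Model}\label{sec:model}

\subsection{Baseline Game}

There are $n\ge2$ players. Player $i$ observes a type $\theta_i$ and chooses $a_i\in\R$. Types are independent. The prior of $\theta_i$ is atomless, has mean $\mu_i$ and finite variance, and its support is an interval, possibly unbounded. Up to a function of $\theta_i$ alone, payoffs are
\begin{equation}\label{eq:payoff}
u_i=\bigl(\alpha_i+\phi_i\theta_i+A_i-\tfrac12a_i\bigr)a_i+(\beta_i+\psi_i\theta_i)A_i,
\qquad A_i=\sum_{j}g_{ij}a_j ,
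\end{equation}
where $\phi_i\ne0$ and $g_{ii}=0$. Players $i$ and $j$ are \emph{linked} if $g_{ij}\neq0$ or $g_{ji}\ne0$. We assume that the resulting network is connected and that every real eigenvalue of $G$ is less than one.

Let $x_i=\phi_i(\theta_i-\mu_i)$. This variable has mean zero, and we refer to it as the type from now on. Without communication, the unique Bayes-Nash equilibrium is $a_i=\bar a_i+x_i$, where $\bar a$ solves $\bar a_i=\alpha_i+\phi_i\mu_i+(G\bar a)_i$.

In the \emph{symmetric game}, players share their parameters and prior, and $g_{ij}=\rho\ne0$ for all $i\ne j$. The eigenvalue assumption then reads $-1<\rho<1/(n-1)$. DM study the case of $\rho>0$ and bounded support.

\begin{example}[Cournot Oligopoly]\label{ex:cournot}
Firm $i$ has marginal cost $\theta_i$, produces $a_i$, and sells at price $\bar p-\frac12a_i-\sigma\sum_{j\ne i}a_j$, where $\sigma\in(0,\frac12]$. The good is homogeneous when $\sigma=\frac12$. Costs are identically distributed on $[\theta_L,\theta_H]$ with mean $\mu<\bar p$. This is a symmetric game with $\rho=-\sigma$, $\phi_i=-1$ and $\beta_i=\psi_i=0$. As in DM, actions are not restricted in sign.
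\end{example}

\begin{example}[Asymmetric Bertrand Oligopoly]\label{ex:bertrand}
Firm $i$ has marginal cost $\theta_i$, sets price $a_i$, and faces demand $\alpha_i-\frac12a_i+A_i$, with $g_{ij}>0$ for $i\ne j$. Here $\phi_i=\frac12$, $\beta_i=0$ and $\psi_i=-1$.
\end{example}

\subsection{Mediated Communication}

By the revelation principle, it suffices to consider direct mechanisms. Given reports $x$, the mediator draws $r\in\R^n$ and privately recommends the action $\bar a_i+x_i+r_i$ to player $i$. We write $\E[\,\cdot\mid x_i]$ for the expectation when $i$ reports $x_i$ and the others are truthful. We require $\E|r|^2$ and every $\E[\,|r|^2\mid x_i]$ to be finite.

A mechanism is a \emph{communication equilibrium} (CE) if no type gains by misreporting, disobeying, or doing both. It is \emph{informative} if $r\ne0$ with positive probability, so that its outcome differs from the one without communication. Informative communication is \emph{possible} if an informative CE exists.

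\section{Incentive Compatibility}\label{sec:ic}

For a mechanism, define
\[
m_i(x_i)=\E[r_i\mid x_i],\qquad s_i(x_i)=\E[r_i^2\mid x_i],\qquad Z_i=\bigl(G(x+r)\bigr)_i .
\]
Preferences enter only through
\[
b_i=\bar a_i+\beta_i+\psi_i\mu_i,\qquad c_i=1+\psi_i/\phi_i .
\]
The number $b_i+c_ix_i$ is the marginal value of $A_i$ to type $x_i$ in the absence of communication. In Example~\ref{ex:cournot}, $b_i=\bar a_i>0$ and $c_i=1$. In Example~\ref{ex:bertrand}, $c_i=-1$. The following is DM's Proposition 1, carried over to our setting.

\begin{proposition}\label{prop:ic}
A mechanism is a CE if and only if, for every $i$ and $x_i$,
\begin{gather}
\E[Z_i\mid x_i,r_i]=r_i\quad\text{almost surely},\tag{OB}\label{OB}\\
x_i\in\arg\max_{\hat x_i}\ \tfrac12s_i(\hat x_i)+(b_i+c_ix_i)\,m_i(\hat x_i).\tag{TT}\label{TT}
\end{gather}
\end{proposition}

Thus a report selects an item from a menu. The term $m_i$ is the expected shift in $A_i$, and $s_i$ serves as a payment. We call a mechanism \emph{obedient} if it satisfies \eqref{OB}.

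\section{Informative Communication}\label{sec:main}

\subsection{Possibility without Reciprocity}

\begin{definition}
The game is \emph{reciprocal} with sign $\e\in\{1,-1\}$ if there are weights $w_i>0$ such that $w_ig_{ij}=\e\,w_jg_{ji}$ for all $i,j$. In a reciprocal game, player $i$ is \emph{aligned} if $\e c_i\ge0$ and \emph{misaligned} otherwise.
\end{definition}

The case $\e=1$ is that of weighted potential games. When $\e=-1$, the weighted interaction terms of each pair sum to zero. In DM's model, our notion of alignment coincides with theirs.

\begin{theorem}\label{thm:one}
\begin{enumerate}
\item[(i)] If the game is not reciprocal, then for every profile of priors there is an informative mechanism that is a CE for all values of $(b_i,c_i)_{i}$.
\item[(ii)] Informative communication is impossible for every profile of priors if and only if the game is reciprocal and every player is misaligned.
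\end{enumerate}
\end{theorem}

To see the idea, take three players with types uniform on $[-1,1]$. Let $g_{i,i+1}=p$ and $g_{i,i-1}=q$, with indices modulo three, $p>q>0$ and $p+q<1$. The mediator picks one player $k$ at random and sends her a signal $S=\pm1$ with probabilities
\[
\tfrac12\bigl(1\pm(p\,x_{k+1}-q\,x_{k-1})\bigr).
\]
Her best response is $r_k=S(p^2-q^2)/3$. A higher report by $i$ lowers the expected action of $i+1$ in proportion to $q$ and raises that of $i-1$ in proportion to $p$. Player $i$ weights these actions by $p$ and $q$, so the two effects cancel, and she has no reason to lie. The signal is useful to its recipient precisely because $p\ne q$.

\subsection{Separation in Reciprocal Games}

In a reciprocal game, multiply $a_i$ by $\sqrt{w_i}$ and $u_i$ by $w_i$. This preserves the form \eqref{eq:payoff}, the eigenvalues of $G$, and the indices $t_i$ defined below. We therefore normalize so that
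\[
G^\top=\e G .
\]
The eigenvalue assumption then gives $v^\top(I-G)v>0$ for all $v\ne0$.

Let $e_i=1$ if $b_i\ge0$ and $e_i=-1$ otherwise. Orient types by $\xi_i=\e e_ix_i$, and let $-L_i<0<H_i$ be the endpoints of the support of $\xi_i$. We call $-L_i$ the \emph{relevant extreme}. Define the \emph{separation index}
\[
t_i=\begin{cases}
0&\text{if $i$ is misaligned},\\[2pt]
\dfrac{L_i}{2(|b_i|-|c_i|L_i)}&\text{if $i$ is aligned, $L_i<\infty$ and $|c_i|L_i<|b_i|$},\\[8pt]
\infty&\text{otherwise},
\end{cases}
\]
and let $T=\operatorname{diag}(t_1,\dots,t_n)$.

If the network is bipartite, its two sides are the \emph{classes}, and $J'$ denotes the side opposite to $J$. Otherwise the only class is $J=J'=\{1,\dots,n\}$. For finite $T$, a class $J$, and $\eta\in(0,1]$, put
\[
Q_J^\eta(v)=\sum_{i\in J}t_iv_i^2-\sum_{k\in J'}v_k\bigl(v_k-\eta(Gv)_k\bigr).
\]

\begin{definition}
The \emph{network separation condition} $\mathrm{SEP}(\eta)$ holds if some $t_i$ is infinite, or if there is $v\in\R^n$ with $Q^\eta_J(v)>0$ for every class $J$.
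\end{definition}

On a non-bipartite network, $\mathrm{SEP}(\eta)$ says that $\lambda_{\max}(T+\eta G)>1$ when $\e=1$, and that $\max_it_i>1$ when $\e=-1$.

Let $\eta^*$ be the minimum of $H_i/(L_i+H_i)$ over aligned players with $t_i<\infty$. The ratio is read as one if $H_i=\infty$, and $\eta^*=1$ if there are no such players.

\begin{theorem}\label{thm:two}
Suppose the game is reciprocal.
\begin{enumerate}
\item[(i)] If informative communication is possible, then $\mathrm{SEP}(1)$ holds.
\item[(ii)] If $\mathrm{SEP}(\eta^*)$ holds, then informative communication is possible.
\end{enumerate}
In particular, $\mathrm{SEP}(1)$ is necessary and sufficient if every aligned player's support is unbounded on at least one side. The same is true for all priors if $\e=-1$ and the network is not bipartite.
\end{theorem}

Since the inequalities are strict, $\mathrm{SEP}(1)$ implies $\mathrm{SEP}(\eta)$ for $\eta$ near one. Hence, even for bounded priors, part (i) is the strongest necessary condition that can be stated in terms of payoffs, means and relevant extremes.

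For the intuition, take $\e=1$ and a single class. Obedience requires the total covariance $\sum_i\E[x_ir_i]$ to equal $\E[r^\top(I-G)r]$. Truth-telling limits player $i$'s contribution to $t_i\E[r_i^2]$. These are compatible only if $T+G-I$ is positive in some direction $v$.

Conversely, given such a direction, the mediator occasionally recommends a small multiple of $\pm v$ when reports are near their relevant extremes. On its own, such a recommendation would reveal that the opponents are extreme. To hide this, the mediator sometimes gives the same recommendation to a single player when her opponents are near their opposite extremes. This dilution is the source of the factor $\eta^*$. Finally, weak private signals distribute the covariance among the players so that each truth-telling constraint holds.

\subsection{Symmetric Games}

The symmetric game is reciprocal with $\e=1$, and the largest eigenvalue of $G$ is
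\[
\lambda=\max\{\rho(n-1),\,-\rho\}\in(0,1).
\]
We drop player subscripts. If $c<0$, informative communication is impossible for either sign of $\rho$, by Theorem~\ref{thm:one}.

\begin{theorem}\label{thm:three}
Consider a symmetric game with bounded types and $c\ge0$.
\begin{enumerate}
\item[(i)] If $\rho>0$ or $(n-2)H\ge L$, then informative communication is possible if and only if $t>1-\lambda$, that is,
\begin{equation}\label{eq:sep}
L\left(c+\frac1{2(1-\lambda)}\right)>|b| .
\end{equation}
\item[(ii)] If $\rho<0$ and $(n-2)H<L$, then informative communication is possible whenever
\[
t>1-\lambda\,\frac{(n-1)H}{L+H}.
\]
However, there is $\gamma>0$, depending only on $(n,\rho,L,H)$, such that it is impossible whenever $t\le1-\lambda+\gamma$.
\end{enumerate}
\end{theorem}

In DM's notation, $b=\overline V_A/\rho$, $c=V_{\theta A}/(\rho\phi)$ and $L=|\phi|\,|\mu-\theta_{ext}|$. For $\rho>0$, \eqref{eq:sep} is exactly their separation condition, and the statement is their Theorem 2. The results for $\rho<0$ are new. Note that they do not follow by inserting a negative $\rho$ into DM's formula: the term $1-\rho(n-1)$ is replaced by $1+\rho$.

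Under substitutes, the best direction is $v=(1,-1,0,\dots,0)$. The mediator takes two players at the relevant extreme and tells one to raise her action and the other to lower it. No dilution is needed if the remaining $n-2$ players can offset one extreme type, which is the condition $(n-2)H\ge L$.

\subsection{Illustration: Oligopoly}

In Example~\ref{ex:cournot}, $L=\theta_H-\mu$ and $H=\mu-\theta_L$. Without communication, mean output is $\bar a$ and the highest-cost firm produces $\underline a=\bar a-L$. Substituting into the theorems gives the following.

\begin{corollary}
\begin{enumerate}
\item[(i)] In Example~\ref{ex:cournot}, suppose $(n-2)(\mu-\theta_L)\ge\theta_H-\mu$. Informative communication is possible if and only if $\underline a<\bar a/(3-2\sigma)$. For a homogeneous good, the condition is $\underline a<\bar a/2$.
\item[(ii)] In Example~\ref{ex:bertrand}, for any priors, informative communication is possible if and only if the game is not reciprocal. With three firms, the condition is $g_{12}g_{23}g_{31}\ne g_{21}g_{32}g_{13}$.
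\end{enumerate}
\end{corollary}

DM find that price-setting firms cannot share cost information. Part (ii) shows that this remains true for heterogeneous firms whose cross-price effects are symmetric up to scale, and fails for all other cross-price effects.

\section{The Limits of Separation Conditions}\label{sec:limits}

All the conditions above depend on a prior only through its mean and support. It is natural to conjecture that some condition of this kind is exact for every bounded prior. The conjecture is false.

\begin{proposition}\label{prop:limit}
In Example~\ref{ex:cournot}, let $n=2$, $\sigma=\frac12$ and $\bar a=1.705$. There are two atomless priors, both with mean $\mu$ and support $[\mu-1,\mu+1]$, such that informative communication is possible under one and impossible under the other.
\end{proposition}

The first prior is concentrated near the two endpoints, and the second near the mean. The mediator would like to give small recommendations to the lowest-cost firms. Truth-telling then requires that every higher-cost report receive at least as large a payment $s_i$. This is affordable when very low costs are common, but not when they are rare.

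Replacing $a_2$ by $-a_2$ turns this duopoly into an asymmetric game of strategic complements. So neither of DM's two restrictions can be dropped while keeping an exact criterion of their form for all bounded priors.

\section{Extension: Quadratic Externalities}\label{sec:ext}

Add the term $\kappa(\sum_{j\ne i}a_j)^2$ to each payoff in the symmetric game. For $\rho>0$ and $\kappa>0$, DM's Proposition 7 shows that misalignment still prevents informative communication. It also gives a separation condition that is sufficient under alignment and necessary when $n=2$. The next result settles the case $n\ge3$.

\begin{proposition}\label{prop:kappa}
Suppose $n\ge3$ and $\kappa\ne0$. For every prior, informative communication is possible if and only if $c\ge0$.
\end{proposition}

With three players, the mediator can let $i$'s report determine how $k$'s action covaries with $j$'s type. This changes $i$'s payoff without affecting any obedience constraint, so it works like a transfer.

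\section{Conclusion}\label{sec:conc}

In the games studied here, obstacles to informative communication arise only under reciprocity. Given reciprocity, a spectral condition is always necessary. It is sufficient for unbounded types, and for symmetric games with complements or with enough players. We have not found the exact threshold for all bounded priors in reciprocal games. Outside the exact cases, Theorems~\ref{thm:two} and~\ref{thm:three} bound it from both sides, and Proposition~\ref{prop:limit} shows that a general formula would have to use more of the prior than its mean and support.

\begin{thebibliography}{99}
\bibitem[Ballester et al.(2006)]{BCZ} Ballester, C., A. Calv\'o-Armengol, and Y. Zenou (2006): ``Who's Who in Networks. Wanted: The Key Player,'' \emph{Econometrica}, 74, 1403--1417.
\bibitem[Bergemann and Morris(2013)]{BM} Bergemann, D. and S. Morris (2013): ``Robust Predictions in Games with Incomplete Information,'' \emph{Econometrica}, 81, 1251--1308.
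\bibitem[Bramoull\'e et al.(2014)]{BKD} Bramoull\'e, Y., R. Kranton, and M. D'Amours (2014): ``Strategic Interaction and Networks,'' \emph{American Economic Review}, 104, 898--930.
\bibitem[Chakraborty and Harbaugh(2010)]{CH} Chakraborty, A. and R. Harbaugh (2010): ``Persuasion by Cheap Talk,'' \emph{American Economic Review}, 100, 2361--2382.
\bibitem[Dai and Merotto(2026)]{DM} Dai, Y. and A. Merotto (2026): ``When Is Mediated Communication Possible?'' arXiv:2611.10300.
\bibitem[Dines(1941)]{Dines} Dines, L. L. (1941): ``On the Mapping of Quadratic Forms,'' \emph{Bulletin of the American Mathematical Society}, 47, 494--498.
\bibitem[Farrell and Gibbons(1989)]{FG} Farrell, J. and R. Gibbons (1989): ``Cheap Talk with Two Audiences,'' \emph{American Economic Review}, 79, 1214--1223.
\bibitem[Forges(1986)]{Forges} Forges, F. (1986): ``An Approach to Communication Equilibria,'' \emph{Econometrica}, 54, 1375--1385.
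\bibitem[Goltsman and Pavlov(2014)]{GP} Goltsman, M. and G. Pavlov (2014): ``Communication in Cournot Oligopoly,'' \emph{Journal of Economic Theory}, 153, 152--176.
\bibitem[Monderer and Shapley(1996)]{MS} Monderer, D. and L. S. Shapley (1996): ``Potential Games,'' \emph{Games and Economic Behavior}, 14, 124--143.
\bibitem[Myerson(1982)]{Myerson} Myerson, R. B. (1982): ``Optimal Coordination Mechanisms in Generalized Principal--Agent Problems,'' \emph{Journal of Mathematical Economics}, 10, 67--81.
\end{thebibliography}

\appendix

\section{Incentive Compatibility}

Throughout the appendices, $\|Y\|=(\E|Y|^2)^{1/2}$. A \emph{density} is a bounded nonnegative function with expectation one under the prior. For any interior point of a player's support, some density moves the mean type to that point: mix the constant density with the normalized indicator of a tail.

\begin{proof}[Proof of Proposition~\ref{prop:ic}]
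Player $i$'s best response is $\bar a_i+x_i$ plus her expectation of $Z_i$. So obedience after a truthful report is \eqref{OB}. By independence, what she expects after a report and a recommendation does not depend on her true type. Under \eqref{OB}, type $x_i$ therefore earns
\[
\tfrac12(\bar a_i+x_i+r_i)^2+(\beta_i+\psi_i\theta_i)\bigl((G\bar a)_i+r_i\bigr)
\]
by responding optimally to $r_i$ after any report. Up to terms that do not involve $r_i$, this equals $\frac12r_i^2+(b_i+c_ix_i)r_i$. Taking expectations gives \eqref{TT}.
\end{proof}

In the rest of this appendix the game is reciprocal, with $G^\top=\e G$. Put $\tilde m_i=e_im_i$ and regard $s_i$ and $\tilde m_i$ as functions of $\xi_i$. Then $\xi_i\tilde m_i=\e x_im_i$, and the objective in \eqref{TT} is
\begin{equation}\label{eq:oriented}
\tfrac12s_i(\hat\xi_i)+(|b_i|+\e c_i\xi_i)\,\tilde m_i(\hat\xi_i).
\end{equation}

\begin{lemma}\label{lem:identity}
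For every obedient mechanism and every class $J$,
\[
\e\sum_{i\in J}\E[x_ir_i]=\sum_{k\in J'}\E\bigl[r_k\bigl(r_k-(Gr)_k\bigr)\bigr].
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{OB} by $x_i$ and using independence gives $\E[x_ir_i]=\sum_kg_{ik}\E[x_ir_k]$. Multiplying player $k$'s constraint by $r_k$ gives $\E[r_k(r_k-(Gr)_k)]=\sum_ig_{ki}\E[x_ir_k]$. Now $g_{ki}=\e g_{ik}$, and for linked $i$ and $k$ we have $i\in J$ if and only if $k\in J'$. Summing proves the claim.
\end{proof}

\begin{lemma}\label{lem:bound}
Fix a CE. If $i$ is misaligned, then $\e\E[x_ir_i]\le0$. If $i$ is aligned and $t_i<\infty$, then
\begin{equation}\label{eq:bound}
\e\E[x_ir_i]+\frac{t_i}{L_i}\E[(\xi_i+L_i)r_i^2]\le t_i\E[r_i^2].
\end{equation}
If in addition $c_i\neq0$, then $s_i$ is nonincreasing in $\xi_i$.
\end{lemma}

\begin{proof}
Drop the subscript. Adding the constraints of two types against each other's reports shows that $\e c\,\tilde m$ is nondecreasing. If the player is misaligned, then $\tilde m$ is nonincreasing, so $\E[\xi\tilde m(\xi)]\le\E[\xi]\tilde m(0)=0$.

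Suppose she is aligned and $t<\infty$, so that $|b|-|c|L=L/(2t)$. Let $\Gamma=\frac12s+\frac{L}{2t}\tilde m$. For $\xi<\xi'$, type $\xi$ does not gain by reporting $\xi'$, so
\[
\Gamma(\xi')-\Gamma(\xi)\le-|c|(\xi+L)\bigl(\tilde m(\xi')-\tilde m(\xi)\bigr)\le0 .
\]
Thus $\xi\Gamma(\xi)\le\xi\Gamma(0)$, which can be written as
\[
\xi\tilde m+\frac tL(\xi+L)s\le ts+\frac{2t}{L}\xi\,\Gamma(0).
\]
The term $(\xi+L)s$ is nonnegative and the others are integrable, so taking expectations gives \eqref{eq:bound}. If $c\ne0$, then $\tilde m$ is nondecreasing while $\Gamma$ is nonincreasing, so $s$ is nonincreasing.
\end{proof}

The next lemma provides menus that come close to this bound. For an aligned player with $t_i<\infty$ and a cutoff $\omega\in(-L_i,H_i)$, define
\[
f_i^\omega=\frac{\one\{\xi_i\le\omega\}}{\Pr(\xi_i\le\omega)},\quad
\ell_i^\omega=-\E[\xi_if_i^\omega],\quad
h_i^\omega=\e e_i\,\frac{1-f_i^\omega}{\ell_i^\omega},\quad
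\tau_i^\omega=\frac{\ell_i^\omega}{2(|b_i|+|c_i|\omega)}.
\]
Then $0<\ell_i^\omega<L_i$, $\E[h_i^\omega]=0$ and $\E[x_ih_i^\omega]=1$. Moreover, $\tau_i^\omega\to t_i$ as $\omega\downarrow-L_i$.

\begin{lemma}\label{lem:menu}
For $S\ge0$ and any constant $S'$, the functions $m_i=\e S\tau_i^\omega h_i^\omega$ and $s_i=Sf_i^\omega+S'$ satisfy \eqref{TT}.
\end{lemma}

\begin{proof}
By \eqref{eq:oriented}, type $\xi_i$'s gain from reporting below $\omega$ rather than above it is
\[
\frac{S}{2\Pr(\xi_i\le\omega)}\left(1-\frac{|b_i|+|c_i|\xi_i}{|b_i|+|c_i|\omega}\right).
\]
This is nonincreasing in $\xi_i$ and vanishes at $\omega$.
\end{proof}

\begin{lemma}\label{lem:talk}
Let $i$ be aligned and linked to $k$. Put $p=g_{ik}g_{ki}$ and $\Lambda=|p|/(1-p)$. If $|b_i|<(|c_i|+\Lambda/2)L_i$, then informative communication is possible. In particular, it is possible if $t_i=\infty$.
\end{lemma}

\begin{proof}
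Since $v^\top(I-G)v>0$ for $v\ne0$, we have $p<1$, so $\Lambda>0$. The mediator tells $k$ whether $i$ reported $\xi_i\le\omega$. Let $\bar x$ be the conditional mean of $x_i$ given this message. Set $r_k=g_{ki}\bar x/(1-p)$, $r_i=g_{ik}r_k$, and $r_j=0$ for all other $j$. This mechanism is obedient, and only $i$'s report matters.

Let $\xi^-<0<\xi^+$ be the conditional means of $\xi_i$ below and above $\omega$. Then $e_ir_i=\Lambda\xi^{\pm}$, so $i$'s gain from the high report is
\[
\Lambda(\xi^+-\xi^-)\Bigl[\tfrac\Lambda2(\xi^++\xi^-)+|b_i|+|c_i|\xi_i\Bigr].
\]
This is nondecreasing in $\xi_i$. Evaluated at $\xi_i=\omega$, the bracket is continuous in $\omega$. It tends to $|b_i|-(|c_i|+\Lambda/2)L_i<0$ as $\omega\downarrow-L_i$, and to $|b_i|+(|c_i|+\Lambda/2)H_i>0$ as $\omega\uparrow H_i$, where the limits may be infinite. At a zero of the bracket, \eqref{TT} holds.
\end{proof}

\section{Constructing Obedient Mechanisms}

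Suppose every row of $G$ is nonzero. A \emph{design} specifies, for each player $i$:
\begin{itemize}
\item a density $f_i(x_i)$, and a bounded function $h_i(x_i)$ with $\E[h_i]=0$ and $\E[x_ih_i]=1$;
\item a bounded function $v_i(x_i)$ that is either identically zero or bounded away from zero;
\item if $v_i\not\equiv0$, a number $\nu_i\ge0$ and a density $D_i(x_{-i})$ such that
\begin{equation}\label{eq:dilute}
\sum_jg_{ij}\E[x_jf_j]+\nu_i\,\E[D_i\,(Gx)_i]=0 .
\end{equation}
If $v_i\equiv0$, we set $\nu_i=0$ and $D_i=1$.
\end{itemize}
A suitable $h_i$ always exists; a two-valued step function will do. Given a design, let
\[
N_i(x_i)=f_i(x_i)\Bigl[(1+\nu_i)v_i(x_i)^2-v_i(x_i)\sum_jg_{ij}\E[f_jv_j]\Bigr].
\]

\begin{lemma}\label{lem:build}
Fix a design and a matrix $C$ such that $\gamma_i:=\sum_jg_{ij}C_{ij}-\E[N_i]>0$ for every $i$. Let $B_i=\sum_kg_{ik}C_{ki}$. Then there are $\zeta>0$ and an obedient mechanism with
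\begin{equation}\label{eq:ms}
m_i=\zeta B_ih_i,\qquad s_i=\zeta\bigl[(1+\nu_i)f_iv_i^2+\gamma_i\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat v_i=|v_i|$ if $v_i\not\equiv0$, and $\hat v_i=1$ otherwise. Choose $j$ with $g_{ij}\neq0$ and put $K_i=h_j(x_j)/g_{ij}$. Then $K_i$ does not depend on $x_i$, $\E[K_i]=0$ and $\E[K_i(Gx)_i]=1$. For $\delta>0$, define
\begin{align*}
\Omega_i(x)&=B_ih_i+\sum_{j\ne i}C_{ij}h_j+(N_i-\E[N_i])K_i,\\
W_i(x)&=\nu_if_iD_i+\gamma_i/\hat v_i^2+\delta^2B_ih_iK_i .
\end{align*}
Given reports $x$, the mediator selects at most one of the following events, where $S$ ranges over $\{1,-1\}$.
\begin{itemize}
\item \emph{Joint event.} With probability $\frac\pi2\prod_jf_j$, it sets $r_j=S\delta v_j$ for all $j$.
\item \emph{Solo event for $i$.} With probability $\frac\pi2(W_i+S\delta\Omega_i/\hat v_i)$, it sets $r_i=S\delta\hat v_i$ and $r_j=0$ for $j\neq i$.
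\end{itemize}
With the remaining probability, $r=0$. All functions involved are bounded and $\gamma_i>0$. So these probabilities are nonnegative for small $\delta$, and their sum is then at most one for small $\pi>0$.

Put $\zeta=\pi\delta^2$. Then $\E[r_i\mid x]=\zeta\Omega_i$ and $\E[r_i^2\mid x]=\zeta(v_i^2\prod_jf_j+\hat v_i^2W_i)$. Integrating over $x_{-i}$ gives \eqref{eq:ms}.

Given $x_i$, the recommendation $r_i$ lies in $\{0,\pm\delta\hat v_i\}$. It therefore suffices to check that $Z_i-r_i$ is conditionally orthogonal to the three functions $1$, $r_i$ and $\one\{r_i\ne0\}$.

First, $\E[\Omega_k\mid x_i]=C_{ki}h_i$ for $k\ne i$. Hence
\[
\E[Z_i\mid x_i]=\zeta\sum_kg_{ik}C_{ki}h_i=m_i .
\]
Second, $r_i(Gr)_i$ is nonzero only in the joint event. Hence
\begin{align*}
\E[r_iZ_i\mid x_i]&=\zeta\,\E[\Omega_i(Gx)_i\mid x_i]+\zeta f_iv_i\sum_jg_{ij}\E[f_jv_j]\\
&=\zeta\Bigl[\sum_jg_{ij}C_{ij}+N_i-\E[N_i]+f_iv_i\sum_jg_{ij}\E[f_jv_j]\Bigr]=s_i .
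\end{align*}
Third, $(Gr)_i$ is zero in $i$'s solo event and cancels across the two signs in the joint event. By \eqref{eq:dilute},
\[
\E[\one\{r_i\ne0\}Z_i\mid x_i]
=\pi\one\{v_i\not\equiv0\}f_i\sum_jg_{ij}\E[x_jf_j]+\pi\,\E[W_i(Gx)_i\mid x_i]
=\pi\delta^2B_ih_i .
\]
The right side is $m_i=\E[\one\{r_i\ne0\}r_i\mid x_i]$, as required.
\end{proof}

Every mechanism produced by Lemma~\ref{lem:build} is informative, because $s_i>0$.

\begin{lemma}\label{lem:flow}
Suppose $G^\top=\e G$. Fix a design and a vector $B$ such that, for every class $J$,
\begin{equation}\label{eq:surplus}
\e\sum_{i\in J}B_i>\sum_{k\in J'}\E[N_k].
\end{equation}
Then there is an obedient mechanism satisfying \eqref{eq:ms} for some $\zeta>0$ and $\gamma_i>0$.
\end{lemma}

\begin{proof}
Choose $\gamma_k>0$ such that $\e\sum_{i\in J}B_i=\sum_{k\in J'}(\E[N_k]+\gamma_k)$ for each class. Writing $F_{ki}=g_{ki}C_{ki}$, we need a matrix $F$, supported on linked pairs, with row sums $\E[N_k]+\gamma_k$ and column sums $\e B_i$.

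Form the bipartite graph in which row $k$ is adjacent to column $i$ when $k$ and $i$ are linked. It has one connected component for each class $J$, consisting of the rows in $J'$ and the columns in $J$. In each component, the prescribed row total equals the prescribed column total. Take a spanning tree of the component and assign values to its edges by removing leaves one at a time. Equality of the totals ensures that the last vertex also has its prescribed sum. Now apply Lemma~\ref{lem:build}.
\end{proof}

\section{Characterizing Informative Communication}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\textbf{Necessity.} We may assume that every $t_i$ is finite. Fix an informative CE. Lemmas~\ref{lem:identity} and~\ref{lem:bound} give $\E[Q^1_J(r)]\ge0$ for every class $J$. Priors are atomless, so $\xi_i+L_i>0$ almost surely. The inequality is therefore strict if $J$ contains an aligned player with $\E[r_i^2]>0$. Such a player exists. Otherwise $Tr=0$ almost surely, and
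\[
0\le\sum_J\E[Q_J^1(r)]=-\E[r^\top(I-G)r]<0 .
\]
If there is one class, some realization $v$ of $r$ has $Q_J^1(v)>0$, and we are done.

If there are two classes, label them so that $\E[Q^1_J(r)]>0$ and $\E[Q^1_{J'}(r)]\ge0$. By the theorem of \citet{Dines}, the joint range of two real quadratic forms on $\R^n$ is a convex cone. The joint range of $(Q^1_J,Q^1_{J'})$ thus contains the pair of expectations. It also contains a point with positive second coordinate. Indeed, take linked players $i\in J$ and $k\in J'$, and set $v_k=1$, $v_i=g_{ik}/2$ and all other coordinates to zero. Then $Q^1_{J'}(v)=t_k+g_{ik}^2/4>0$. Adding a small multiple of this point to the pair of expectations gives a point of the range with both coordinates positive.

\medskip\noindent
\textbf{Sufficiency.} By Lemma~\ref{lem:talk}, we may again assume that every $t_i$ is finite. Let $v$ satisfy $Q_J^{\eta^*}(v)>0$ for every class. For misaligned players, put $f_i=1$ and $\tau_i=0$, and choose any admissible $h_i$. For aligned players, put $(f_i,h_i,\tau_i)=(f_i^{\omega_i},h_i^{\omega_i},\tau_i^{\omega_i})$. By continuity, we can choose the cutoffs $\omega_i$ and a number $\eta\in(0,\eta^*)$ so that
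\begin{equation}\label{eq:slack}
\sum_{i\in J}\tau_iv_i^2>\sum_{k\in J'}v_k\bigl(v_k-\eta(Gv)_k\bigr)\qquad\text{for every class }J.
\end{equation}

Let $\nu=1/\eta-1$. For aligned $j$ we have $\nu>L_j/H_j$, so $0<\ell_j^{\omega_j}/\nu<H_j$. Hence there is a density $d_j(x_j)$ with $\E[x_jf_j]+\nu\E[x_jd_j]=0$. For misaligned $j$, the density $d_j=1$ has this property. Taking the constants $v_i$, with $\nu_i=\nu$ and $D_i=\prod_{j\ne i}d_j$ whenever $v_i\neq0$, yields a design.

For this design, $\E[N_k]=(1+\nu)v_k(v_k-\eta(Gv)_k)$. Set $B_i=\e(1+\nu)\tau_iv_i^2$. Then \eqref{eq:slack} is \eqref{eq:surplus}, and Lemma~\ref{lem:flow} provides an informative obedient mechanism. Aligned players report truthfully by Lemma~\ref{lem:menu}. Misaligned players do so because their $m_i$ and $s_i$ are constant.

\medskip
Finally, if every aligned player has unbounded support, then either some $t_i=\infty$ or $\eta^*=1$. If $\e=-1$ and there is one class, then $v^\top Gv=0$ and $\mathrm{SEP}(\eta)$ does not depend on $\eta$.
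\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
\textbf{Part (i).} It suffices to find an informative obedient mechanism in which all $m_i$ and $s_i$ are constant.

\emph{Case 1: $g_{ki}\ne0=g_{ik}$ for some $i,k$.} Reveal $x_i$ to $k$, set $r_k=g_{ki}x_i$, and set every other $r_j$ to zero. Player $k$ is best responding. Every other player's conditional expectation of $Z_j$ is zero; for player $i$ this uses $g_{ik}=0$. Only $i$'s report matters, and $r_i\equiv0$. So all $m_j$ and $s_j$ are constant.

\emph{Case 2: $g_{ik}g_{ki}>0>g_{il}g_{li}$ for some $i,k,l$.} Choose $q\in(0,1)$ with $q\,g_{ik}g_{ki}+(1-q)g_{il}g_{li}=0$. With probability $q$, reveal $x_i$ to $k$ and set $r_k=g_{ki}x_i$. Otherwise reveal it to $l$ and set $r_l=g_{li}x_i$. All other coordinates of $r$ are zero. The informed player is best responding. An uninformed player $j\neq i$ expects $Z_j=0$ by independence, and $i$ expects $Z_i=0$ by the choice of $q$. Again all $m_j$ and $s_j$ are constant.

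\emph{Case 3: neither case applies.} Since the network is connected, the products $g_{ik}g_{ki}$ on all links are nonzero and have a common sign $\e$. In particular, every row of $G$ is nonzero. We claim that some matrix $C$ satisfies
\begin{equation}\label{eq:neutral}
\sum_kg_{ik}C_{ki}=0\quad\text{for all }i,\qquad\qquad\sum_ig_{ki}C_{ki}>0\quad\text{for all }k .
\end{equation}
Suppose not. As $C$ ranges over solutions of the equations, the vectors $(\sum_ig_{ki}C_{ki})_k$ form a subspace that misses the open positive orthant. By separation, some nonzero $p\ge0$ is orthogonal to this subspace. The functional $C\mapsto\sum_{k,i}p_kg_{ki}C_{ki}$ is then a linear combination of the equations. That is, there is $q\in\R^n$ with
\[
p_kg_{ki}=q_ig_{ik}\qquad\text{for all }i,k .
\]
Every player has a link, so $\e q\ge0$. Thus $w=p+\e q$ is nonnegative and nonzero, and
\[
w_kg_{ki}=q_ig_{ik}+\e p_ig_{ik}=\e w_ig_{ik}.
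\]
By connectedness, every $w_i$ is positive. The game is then reciprocal, a contradiction.

Apply Lemma~\ref{lem:build} with $f_i=1$, $v_i\equiv0$ and a matrix satisfying \eqref{eq:neutral}. The resulting mechanism has $m_i=0$ and $s_i=\zeta\gamma_i>0$.

\medskip\noindent
\textbf{Part (ii).} If the game is reciprocal and all players are misaligned, then $T=0$ and $\sum_JQ_J^1(v)=-v^\top(I-G)v\le0$. So $\mathrm{SEP}(1)$ fails, and Theorem~\ref{thm:two}(i) applies. If the game is not reciprocal, part (i) applies. Finally, suppose it is reciprocal and $i$ is aligned. The number $b_i$ depends on the priors only through their means. Giving $i$ a uniform prior on a wide enough interval around a fixed mean therefore satisfies the hypothesis of Lemma~\ref{lem:talk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Replacing $(x,r,b)$ by $(-x,-r,-b)$ preserves \eqref{OB} and \eqref{TT}. So assume $b\ge0$, in which case $x_i=\xi_i\in[-L,H]$. By Lemma~\ref{lem:talk}, assume also that $t<\infty$.

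Summing the inequalities of $\mathrm{SEP}(1)$ over classes gives $v^\top(tI+G-I)v>0$. Hence $t>1-\lambda$ is necessary in all cases. For $\rho\in(0,1/(n-1))$ and $c\ge0$, sufficiency of \eqref{eq:sep} is DM's Theorem 2. From now on, $\rho=-\sigma<0$, so $\lambda=\sigma$.

\medskip\noindent
\textbf{Sufficiency.} Let $\eta=\min\{1,(n-1)H/(L+H)\}$, which equals one exactly when $(n-2)H\ge L$. Suppose $t>1-\sigma\eta$, and choose $\omega$ with $\tau:=\tau^\omega>1-\sigma\eta$. Write $\ell=\ell^\omega<L$. Let $v=(1,-1,0,\dots,0)$, $f_1=f_2=f^\omega$ and $h_i=h^\omega$ for all $i$. Complete the design as follows.
\begin{itemize}
\item If $(n-2)H\ge L$, let $f_j$ for $j\ge3$ be a density with $\E[x_jf_j]=\ell/(n-2)<H$. Then \eqref{eq:dilute} holds with $\nu_1=\nu_2=0$.
\item Otherwise, let $d$ be a density with $\E[x_j\,d(x_j)]=H\ell/L$. Put $f_j=d$ for $j\ge3$ and $D_i=\prod_{j\ne i}d(x_j)$ for $i=1,2$. Then \eqref{eq:dilute} holds with
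\[
\nu_1=\nu_2=\frac{L-(n-2)H}{(n-1)H}.
\]
\end{itemize}
In both cases, $1+\nu_i=1/\eta$ and $\E[N_i]=1/\eta-\sigma$ for $i=1,2$, while $N_j=0$ for $j\ge3$. Set $B_1=B_2=\tau/\eta$ and $B_j=0$ for $j\ge3$. Since $\tau>1-\sigma\eta$, condition \eqref{eq:surplus} holds. In the mechanism of Lemma~\ref{lem:flow}, players 1 and 2 face the menu of Lemma~\ref{lem:menu}, and the others face constant menus. It is thus an informative CE.

\medskip\noindent
\textbf{The gap in part (ii).} Let $\Delta=L-(n-2)H>0$. Suppose an informative CE exists and $t\le1-\sigma+\gamma$, with $\gamma\in(0,1)$. Below, implied constants depend only on $(n,\sigma,L,H)$.

Put $z_i=x_i+L\in[0,L+H]$ and $R=\sum_ir_i$. Then $r^\top(I-G)r=(1-\sigma)|r|^2+\sigma R^2$. Lemmas~\ref{lem:identity} and~\ref{lem:bound} give
\begin{equation}\label{eq:near}
\sigma\E[R^2]+\frac tL\sum_i\E[z_ir_i^2]\le\gamma\|r\|^2 .
\end{equation}
Since $t>1-\sigma$, both $\E[R^2]$ and $\sum_i\E[z_ir_i^2]$ are $O(\gamma)\|r\|^2$.

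Fix $i$, and let $X_{-i}=\sum_{l\ne i}x_l$. Obedience reads $\E[-X_{-i}-R\mid x_i,r_i]=\frac{1-\sigma}\sigma r_i$. Let $y=\max\{-r_i,0\}$ and $\varphi=y\min\{y,\Delta\}$. Multiplying by $\varphi$ gives
\begin{equation}\label{eq:neg}
\E\Bigl[\varphi\Bigl(-X_{-i}+\tfrac{1-\sigma}{\sigma}\,y\Bigr)\Bigr]=\E[\varphi R].
\end{equation}
Let $j$ be a random index that maximizes $r_l$ over $l\ne i$. Then, pointwise,
\[
-X_{-i}\ge\Delta-z_j,\qquad y\le|R|+(n-1)|r_j|,\qquad \varphi\Bigl(\Delta+\tfrac{1-\sigma}\sigma y\Bigr)\ge(1-\sigma)\Delta y^2 .
\]
Using these bounds in \eqref{eq:neg}, together with $\varphi\le y^2$ and $\varphi\le\Delta y$, we obtain
\begin{align*}
(1-\sigma)\Delta\,\E[y^2]&\le\E[z_jy^2]+\Delta\E[y|R|]\\
&\le2(L+H)\E[R^2]+2(n-1)^2\sum_l\E[z_lr_l^2]+\Delta\|r\|\,\|R\| .
\end{align*}
By \eqref{eq:near}, the right side is $O(\sqrt\gamma)\|r\|^2$. This holds for every $i$, and
\[
|r|\le\sum_i|r_i|=R+2\sum_i\max\{-r_i,0\}.
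\]
Therefore $\|r\|\le O(\gamma^{1/4})\|r\|$, which is impossible for small $\gamma$.
\end{proof}

\section{Proofs for Sections \ref{sec:limits} and \ref{sec:ext}}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Here $g_{12}=g_{21}=-\frac12$, $c=1$, $L=H=1$ and $\xi_i=x_i$. The index is $t=100/141$, so
\[
\tfrac{99}{140}<t<\tfrac57 .
\]

\noindent\textbf{A prior with informative communication.} Let $\omega=-1+\delta$. Put mass $\frac12$ uniformly on $[-1,\omega]$. Put the other half on an atomless distribution with support $[\omega,1]$ and mean $1-\delta/2$. This prior has mean zero, and $\tau^\omega\to t$ as $\delta\to0$. Fix $\delta$ so that $\tau^\omega>99/140$.

Let $a(x)=6$ for $x\le\omega$ and $a(x)=1$ otherwise, so that $a^2=\frac{35}2f^\omega+1$. Use the design
\[
f_i=1,\qquad h_i=h^\omega,\qquad \nu_i=0,\qquad v_1=a(x_1),\qquad v_2=-a(x_2).
\]
Then $\E[N_i]=\frac{37}2-\frac12(\frac72)^2=\frac{99}8$. So $B_1=B_2=\frac{35}2\tau^\omega$ satisfies \eqref{eq:surplus}. Lemmas~\ref{lem:flow} and~\ref{lem:menu} give an informative CE.

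\medskip\noindent
\textbf{A prior without informative communication.} Take any atomless prior with support $[-1,1]$, mean zero, and $\Pr(x_i>\delta)\le\delta^2$, where $\delta\in(0,\frac14]$ will be chosen small. Fix a CE, and let $j$ denote the opponent of $i$. Obedience reads
\begin{equation}\label{eq:duo}
r_i=-\tfrac12\E[x_j+r_j\mid x_i,r_i].
\end{equation}

\emph{Step 1: recommendations.} By \eqref{eq:duo}, $\|(|r_i|-1)_+\|\le\frac12\|(|r_j|-1)_+\|$ for both players. Hence $|r_i|\le1$ almost surely. By Lemma~\ref{lem:bound}, $s_i$ is nonincreasing, so
\begin{equation}\label{eq:top}
\|r_i\one\{x_i>\delta\}\|\le\delta\|r_i\| .
\end{equation}
Equation \eqref{eq:duo} also gives
\[
r_i-\tfrac34\le\tfrac12\E[-r_j-\tfrac12\mid x_i,r_i],\qquad
-r_j-\tfrac12=\tfrac12\E[x_i+r_i-1\mid x_j,r_j].
\]
Moreover, $x_i+r_i-1\le|r_i|\one\{x_i>\delta\}+(r_i-\frac34)_+$. Jensen's inequality and \eqref{eq:top} yield $\|(r_i-\frac34)_+\|\le\frac14(\delta\|r_i\|+\|(r_i-\frac34)_+\|)$, that is,
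\begin{equation}\label{eq:large}
\|(r_i-\tfrac34)_+\|\le\tfrac13\delta\|r_i\| .
\end{equation}

\emph{Step 2: an upper bound.} On $[-1,1]^4$, define
\[
\Psi(x,r)=r_1r_2+\sum_{i=1}^2\bigl(1+\tfrac57x_i\bigr)\varphi(r_i)(1-x_j-r_j),
\qquad
\varphi(y)=\frac{y^2}{\max\{1+2y,\,1/25\}} .
\]
By \eqref{eq:duo}, $\E[1-x_j-r_j\mid x_i,r_i]=1+2r_i$. Also $\varphi(y)(1+2y)\le y^2$. Writing $Y=\E[r_1^2+r_2^2+r_1r_2]\ge\frac12\|r\|^2$, we get $\E[\Psi]\le Y+\frac57\sum_i\E[x_ir_i^2]$. Lemmas~\ref{lem:identity} and~\ref{lem:bound} give $Y\le-t\sum_i\E[x_ir_i^2]$. Hence
\begin{equation}\label{eq:upper}
\E[\Psi]\le\Bigl(1-\frac5{7t}\Bigr)Y=-\frac{Y}{140}\le-\frac{\|r\|^2}{280}.
\end{equation}

\emph{Step 3: a pointwise bound.} We claim that $\Psi\ge0$ whenever each $i$ satisfies either $r_i=0$, or $x_i\le0$ and $r_i\le\frac34$. On this set $1-x_j-r_j\ge0$, so the claim is clear when $r_1r_2\ge0$.

Otherwise, say $r_1=u\in(0,\frac34]$ and $r_2=-y<0$. The function $\Psi$ is affine in each $x_i$ separately, so it suffices to consider $x_i\in\{-1,0\}$. Put $w_i=1+\frac57x_i$ and $d_i=1-x_i$, so that $(w_i,d_i)$ is $(\frac27,2)$ or $(1,1)$. Then
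\[
\Psi+uy=w_1\varphi(u)(d_2+y)+w_2\varphi(-y)(d_1-u).
\]
If $y\ge\frac{12}{25}$, then $\varphi(-y)=25y^2\ge12y$. The second term is then at least $\frac27\cdot12y\cdot\frac14>uy$, as required.

If $y<\frac{12}{25}$, put $p=u/(1+2u)\in(0,\frac3{10}]$ and $q=(1-2y)/y>0$. By the inequality of arithmetic and geometric means,
\begin{align*}
\frac{\Psi+uy}{uy}&=w_1(2d_2+1)p+w_1d_2\,pq+\frac{w_2\bigl(d_1-(2d_1+1)p\bigr)}{pq}\\
&\ge w_1(2d_2+1)p+2\sqrt{w_1w_2d_2\bigl(d_1-(2d_1+1)p\bigr)} .
\end{align*}
The last expression is concave in $p$ on $[0,\frac3{10}]$. At $p=0$ it is at least $\frac87$. At $p=\frac3{10}$, its values for $(d_1,d_2)=(2,2),(2,1),(1,2),(1,1)$ are, respectively,
\[
1,\qquad \tfrac9{35}+\tfrac2{\sqrt7},\qquad \tfrac32+2\sqrt{\tfrac2{35}},\qquad \tfrac9{10}+\tfrac2{\sqrt{10}} .
\]
Each is at least one, which proves the claim.

\emph{Step 4: conclusion.} Define $(\tilde x_i,\tilde r_i)=(x_i,0)$ if $x_i>\delta$, and $(\tilde x_i,\tilde r_i)=(\min\{x_i,0\},\min\{r_i,\frac34\})$ otherwise. By Step 3, $\Psi(\tilde x,\tilde r)\ge0$. We have $|x_i-\tilde x_i|\le\delta$ and $|\tilde r_i|\le|r_i|$. By \eqref{eq:top} and \eqref{eq:large}, $\|r-\tilde r\|\le\frac43\delta\|r\|$.

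The function $\Psi$ is continuous and piecewise smooth, with $|\partial\Psi/\partial x_i|\le M|r|^2$ and $|\partial\Psi/\partial r_i|\le M|r|$ for an absolute constant $M$. Changing one coordinate at a time gives
\[
\E[\Psi(x,r)]\ge-2M\,\E\bigl[\delta|r|^2+|r|\,|r-\tilde r|\bigr]\ge-5M\delta\|r\|^2 .
\]
If $5M\delta<1/280$, this and \eqref{eq:upper} force $r=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
Let $X_{-i}=\sum_{j\ne i}x_j$ and $R_{-i}=\sum_{j\ne i}r_j$. The externality leaves \eqref{OB} unchanged. It adds to the objective in \eqref{TT} the term
\begin{equation}\label{eq:extra}
\kappa\,\E\bigl[\bigl((n-1)\bar a+X_{-i}+R_{-i}\bigr)^2\bigm|\hat x_i\bigr],
\end{equation}
which does not depend on the true type. If $c<0$, then $m_i$ is still nonincreasing. Lemma~\ref{lem:identity} gives $\E[r^\top(I-G)r]=\sum_i\E[x_ir_i]\le0$, so $r=0$.

Suppose $c\ge0$. Fix an interior type $\omega$. Let $h$ be the two-valued increasing function that jumps at $\omega$ and has $\E[h]=0$ and $\E[x_ih(x_i)]=1$. Use the construction of Lemma~\ref{lem:build} with $f_i=1$, $h_i=h(x_i)$, $v_i\equiv0$ and $C_{ij}=1/(\rho(n-1))$, so that $B_i=\gamma_i=1$. For a constant $\vartheta$, add to each $\Omega_k$ the term
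\[
\vartheta\sum_{\substack{j<l\\ j,l\ne k}}h_jh_l .
\]
This term is bounded, has mean zero conditional on any single type, and is conditionally orthogonal to $(Gx)_k$ given $x_k$. The proof of Lemma~\ref{lem:build} is therefore unaffected, and $m_i=\zeta h_i$ and $s_i=\zeta$.

At most one coordinate of $r$ is nonzero, so $\E[R_{-i}^2\mid x_i]=\zeta\sum_{k\ne i}\E[W_k\mid x_i]=(n-1)\zeta$. Obedience gives $\E[R_{-i}\mid x_i]=\zeta h_i/\rho$. Finally,
\[
\E[X_{-i}R_{-i}\mid x_i]=\zeta\sum_{j\neq i}\sum_{k\ne i}\E[x_j\Omega_k\mid x_i]=\text{constant}+\zeta\vartheta(n-1)(n-2)h_i .
\]
Including \eqref{eq:extra}, type $x_i$'s payoff from report $\hat x_i$ is, up to terms independent of the report,
\[
\zeta h(\hat x_i)\Bigl[b+cx_i+\frac{2\kappa(n-1)\bar a}{\rho}+2\kappa\vartheta(n-1)(n-2)\Bigr].
\]
Since $\kappa\ne0$ and $n\ge3$, we can choose $\vartheta$ so that the bracket equals $c(x_i-\omega)$. Truthful reporting is then optimal, and the mechanism is an informative CE.
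\end{proof}

\end{document}
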